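\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vb}{\vc{b}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Divh}{{\rm div}_h}
\newcommand{\Curl}{{\rm curl}_h}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^T\!\!\int_\Omega #1 \dx\dt}
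\newcommand{\intt}[1]{\int_0^\tau\!\!\int_\Omega #1 \dx\dt}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}

\title{A short proof of the incompressible limit\\ for a strongly stratified heat conducting fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heat conducting gas lies between two isothermal plates and is strongly stratified by gravity. Basari\'c, Bella, Feireisl, Oschmann and Titi proved that, for well--prepared data, its motion converges to Majda's layered flow as the Mach and Froude numbers vanish at the same rate. We give a simpler proof under the same hypotheses. The constraint on the velocity is read off from the ballistic energy inequality, the viscous terms are estimated pointwise, and a single contraction yields existence and uniqueness of the limit flow.
\end{abstract}

\section{Introduction}

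Let a viscous, compressible and heat conducting fluid fill the horizontally periodic slab
\[
\Omega=\mathbb{T}^2\times(0,1),\quad \mathbb{T}^2=(R/2Z)^2,
\]
and put $Q=(0,T)\times\Omega$, where $T<\infty$. When the Mach and Froude numbers both equal $\ep$, the density $\vr$, the temperature $\vt$ and the velocity $\vu$ solve the \emph{Navier--Stokes--Fourier (NSF) system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\Grad p&=\Div\mathbb{S}+\frac1{\ep^2}\vr\Grad G, \label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\Big(\frac{\vc q}{\vt}\Big)&=\sigma:=\frac1\vt\Big(\ep^2\,\mathbb{S}:\Grad\vu-\frac{\vc q\cdot\Grad\vt}{\vt}\Big). \label{i3}
\end{align}
The gravitational potential and the boundary conditions are
\begin{equation}\label{i4}
G=-gx_3,\qquad \vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}=\Theta,
\end{equation}
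with constants $g,\Theta>0$. The viscous stress and the heat flux are
\[
\mathbb{S}=2\mu(\vt)\mathbb{A}+\lambda(\vt)\Div\vu\,\mathbb{I},\quad
\mathbb{A}=\frac12\big(\Grad\vu+\Grad^t\vu\big)-\frac13\Div\vu\,\mathbb{I},\qquad
\vc q=-\kappa(\vt)\Grad\vt .
\]
The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\vt)$ obeying Gibbs' equation $\vt Ds=De+pD(1/\vr)$.

\subsection{Asymptotic limit}

The singular terms in \eqref{i2} cancel at the isothermal state $(r,\Theta)$, where $r=r(x_3)$ satisfies
\begin{equation}\label{i5}
r\in C^1([0,1]),\quad r>0,\quad \partial_\vr p(r,\Theta)\,r'=-gr .
\end{equation}
Write $\Ov s=s(r,\Theta)$. Formally, \eqref{i1} and \eqref{i3} reduce in the limit to $\Div(r\vU)=\Div(r\Ov s\vU)=0$. Since $\Ov s$ increases with height, the limit velocity is horizontal, $\vU=[\vU_h,0]$. It is governed by Majda's system \cite[Chapter 6]{Maj}:
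\begin{equation}\label{i6}
\Divh\vU_h=0,\qquad r\big(\partial_t\vU_h+\vU_h\cdot\nabla_h\vU_h\big)+\nabla_h\Pi=\mu(\Theta)\Del\vU_h,\qquad \vU_h|_{\partial\Omega}=0 .
\end{equation}
Operators with the subscript $h$ act in $x_h=(x_1,x_2)$ only.

This limit was justified by Basari\'c et al.~\cite{BBFOT}, and Theorems \ref{TH} and \ref{MT} below are theirs. The way in which mass and entropy together suppress vertical motion appeared earlier in the inviscid theory, see Feireisl et al.~\cite{FKKM} and also Bruell and Feireisl \cite{BF}. Barotropic fluids lack this mechanism and lead to the anelastic approximation, cf.~Masmoudi \cite{Mas}. For layered limits of the stratified Boussinesq system, see Scrobogna \cite{Scr} and Charve \cite{Cha}.

\subsection{The strategy of the proof}

As in \cite{BBFOT}, we compare a weak solution of the NSF system with a strong solution of \eqref{i6} by means of the relative energy. Three observations shorten the argument.

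\begin{itemize}
\item The ballistic energy inequality with the test temperatures $\Theta\pm\varphi$ bounds the error in the entropy equation from both sides. An $L^1$ bound on the entropy flux then gives $\Divh\vu\rightharpoonup0$. This replaces the interpolation estimate of the flux and the one--sided limit in the entropy inequality used in \cite{BBFOT}.

\item By Young's inequality, the viscous terms together are bounded pointwise by a function of $\vt$ that vanishes at $\Theta$. We therefore need no subsequence, no limit of $\vu$, and no lower semicontinuity of a dissipation with temperature dependent weights.

\item Solving the linear vorticity equation with a given drift defines a contraction on the whole time interval. This replaces the truncation, the Schauder theorem and the separate uniqueness argument.
\end{itemize}

We also avoid the general relative energy inequality and the decomposition into essential and residual parts. Apart from elementary functional analysis, we quote only the linear parabolic $L^q$ theory and the Calder\'on--Zygmund inequality.

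Several ideas have precedents. The first observation is a Dirichlet counterpart of the $O(\ep^2)$ bound on the entropy production in \cite[Chapter 5]{FN}, and Lemma \ref{L1} is a qualitative form of \cite[Lemma 5.1]{FN}. Completing squares in the dissipation is familiar from weak--strong uniqueness proofs \cite{FN2}. The treatment of \eqref{i6} through the vorticity, the maximum principle and $L^q$ estimates comes from \cite{BBFOT}.

Sections \ref{W}--\ref{M} contain the hypotheses and the statements. Convergence is proved in Sections \ref{B} and \ref{C}, and the limit flow is constructed in Section \ref{E}.

\section{Weak solutions to the NSF system}\label{W}

We use the weak formulation of Chaudhuri and Feireisl \cite{CF}.

\begin{Definition}[{\bf Weak solution}]\label{D}
Let $\vr\ge0$, $\vt>0$, and let $\vt-\Theta$ and the components of $\vu$ belong to $L^2(0,T;W^{1,2}_0(\Omega))$. We call $(\vr,\vt,\vu)$ a weak solution with data $(\vr_0,\vt_0,\vu_0)$ if the integrals below exist and the following relations hold for a.a.\ $\tau\in(0,T)$, the values at $t=0$ being computed from the data.
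\begin{itemize}
\item {\bf Equation of continuity.} For $\varphi\in C^1(\Ov Q)$,
\begin{equation}\label{w1}
\Big[\intO{\vr\varphi}\Big]_{t=0}^{t=\tau}=\intt{\vr\,(\partial_t\varphi+\vu\cdot\Grad\varphi)}.
\end{equation}
\item {\bf Momentum equation.} For $\bfphi\in C^1_c([0,T]\times\Omega;R^3)$,
\begin{align}
\Big[\intO{\vr\vu\cdot\bfphi}\Big]_{t=0}^{t=\tau}
&=\intt{\Big[\vr\vu\cdot(\partial_t\bfphi+\vu\cdot\Grad\bfphi)-\mathbb{S}:\Grad\bfphi\Big]}\nonumber\\
&\quad+\frac1{\ep^2}\intt{\big[p\,\Div\bfphi+\vr\Grad G\cdot\bfphi\big]}. \label{w2}
\end{align}
\item {\bf Ballistic energy inequality.} For $\tvt\in C^1(\Ov Q)$ with $\tvt>0$, $\tvt|_{\partial\Omega}=\Theta$,
\begin{align}
&\Big[\intO{\Big(\frac{\ep^2}2\vr|\vu|^2+\vr e-\tvt\vr s\Big)}\Big]_{t=0}^{t=\tau}+\intt{\tvt\sigma}\nonumber\\
&\qquad\le\intt{\Big[\vr\vu\cdot\Grad G-\vr s\,(\partial_t\tvt+\vu\cdot\Grad\tvt)-\frac{\vc q}\vt\cdot\Grad\tvt\Big]}, \label{w3}
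\end{align}
where $\sigma$ is the expression defined in \eqref{i3}.
\end{itemize}
\end{Definition}

Every weak solution in the sense of \cite[Definition 2.1]{BBFOT} has these properties: let the cut--off in time used there tend to the indicator function of $[0,\tau]$. That definition also lists further regularity and the entropy inequality, which we shall not invoke.

\subsection{Relative energy}

Given $r$ as in \eqref{i5}, set
\begin{gather*}
\Lambda=e(r,\Theta)-\Theta\Ov s+\frac{p(r,\Theta)}r,\qquad
H=\vr e-\Theta(\vr s-r\Ov s)-\Lambda(\vr-r)-re(r,\Theta),\\
E_\ep\big(\vr,\vt,\vu\,\big|\,r,\Theta,\vU\big)=\frac12\vr|\vu-\vU|^2+\frac1{\ep^2}H .
\end{gather*}
This is the relative energy of \cite{CF,BBFOT} at the state $(r,\Theta,\vU)$.

Gibbs' equation and \eqref{i5} give $\Grad\Lambda=\Grad p(r,\Theta)/r=\Grad G$. Take $\varphi\in C^1_c(Q)$ with $|\varphi|<\Theta$, put $\tvt=\Theta+\varphi$ in \eqref{w3}, and subtract \eqref{w1} tested with $\Lambda$. Gravity cancels, leaving
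\begin{align}
&\Big[\intO{\Big(\frac{\ep^2}2\vr|\vu|^2+H-\varphi\vr s\Big)}\Big]_{t=0}^{t=\tau}+\intt{(\Theta+\varphi)\sigma}\nonumber\\
&\qquad+\intt{\Big[\vr s\,(\partial_t\varphi+\vu\cdot\Grad\varphi)+\frac{\vc q}\vt\cdot\Grad\varphi\Big]}\le0. \label{en}
\end{align}

\subsection{Constitutive relations}\label{CR}

The hypotheses are those of \cite{BBFOT}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad
\vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad
\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3,
\]
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{gather*}
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le c\ \mbox{ for } Z>0,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\\
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{gather*}
The product $\vr s$ is extended to $\vr=0$ by continuity. The transport coefficients are of class $C^1$ and satisfy, with positive constants and $\beta>6$,
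\begin{gather*}
\underline\mu(1+\vt)\le\mu(\vt),\qquad |\mu'(\vt)|\le\Ov\mu,\qquad 0\le\lambda(\vt)\le\Ov\lambda(1+\vt),\\
\underline\kappa(1+\vt^\beta)\le\kappa(\vt)\le\Ov\kappa(1+\vt^\beta).
\end{gather*}
In particular, $\sigma\ge0$. Differentiating the equations of state gives
\begin{equation}\label{c1}
\partial_\vr p>0,\qquad \vr\,\partial_\vt e\ge4a\vt^3,\qquad \partial_\vr s<0 .
\end{equation}
Moreover, $P(Z)/Z^{5/3}$ decreases to $p_\infty$, and $0<\mathcal S(Z)\lesssim1+[\log(1/Z)]^+\le1+1/Z$. Hence
\begin{equation}\label{c2}
\vr^{5/3}+\vt^4\lesssim\vr e,\qquad 0\le\vr s\lesssim1+\vr+\vt^3 .
\end{equation}
Throughout, $\lesssim$ denotes an inequality up to a constant factor independent of $\ep$.

\section{Strong solutions to Majda's system}

The limit problem has a global regular solution for data of any size.

\begin{mdframed}
\begin{Theorem}[{\bf Global existence}]\label{TH}
Let $r\in C^1([0,1])$ be positive, and let
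\begin{equation}\label{H1}
\vU_{0,h}\in W^{3,q}\cap W^{1,q}_0(\Omega;R^2)\ \mbox{ for all }1\le q<\infty,\qquad\Divh\vU_{0,h}=0 .
\end{equation}
Then \eqref{i6} has exactly one solution with $\vU_h(0,\cdot)=\vU_{0,h}$ such that
\begin{equation}\label{H2}
\partial_t\vU_h\in L^q(Q),\qquad \vU_h,\ \nabla_h\vU_h\in L^q(0,T;W^{2,q}(\Omega))\quad\mbox{for all }1\le q<\infty .
\end{equation}
In addition, $\vU_h$ and $\Grad\vU_h$ are continuous on $\Ov Q$, and one may take $\Pi,\nabla_h\Pi\in L^2(Q)$.
\end{Theorem}
\end{mdframed}

The proof, given in Section \ref{E}, is independent of the intervening sections.

\section{Main result}\label{M}

We can now formulate the singular limit, which is \cite[Theorem 4.1]{BBFOT}.

\begin{mdframed}
\begin{Theorem}[{\bf Singular limit}]\label{MT}
Assume the constitutive relations of Section \ref{CR}, and let $r$ and $\vU_{0,h}$ satisfy \eqref{i5} and \eqref{H1}. For $\ep>0$, let $(\vr_\ep,\vt_\ep,\vu_\ep)$ be a weak solution of \eqref{i1}--\eqref{i4} whose data satisfy
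\begin{equation}\label{M1}
\intO{E_\ep\big(\vr_{0,\ep},\vt_{0,\ep},\vu_{0,\ep}\,\big|\,r,\Theta,[\vU_{0,h},0]\big)}\to0\quad\mbox{as }\ep\to0 .
\end{equation}
Then, with $\vU_h$ given by Theorem \ref{TH},
\begin{equation}\label{M2}
\esssup_{\tau\in(0,T)}\intO{E_\ep\big(\vr_\ep,\vt_\ep,\vu_\ep\,\big|\,r,\Theta,[\vU_h,0]\big)(\tau,\cdot)}\to0\quad\mbox{as }\ep\to0 .
\end{equation}
\end{Theorem}
\end{mdframed}

In Sections \ref{B} and \ref{C} we drop the index $\ep$ from the solutions and their data. We take $\ep$ small, and all limits refer to $\ep\to0$.

\section{Uniform bounds}\label{B}

\subsection{Coercivity}

\begin{Lemma}\label{L1}
We have $H\ge0$. For each $\delta>0$ there is $C_\delta$ such that
\[
F:=|\vr-r|^{5/3}+|\vr s-r\Ov s|^{4/3}+|\vt-\Theta|^4\le\delta+C_\delta H
\]
for all $x_3\in[0,1]$, $\vr\ge0$ and $\vt>0$.
\end{Lemma}

\begin{proof}
By Gibbs' equation,
\[
H=\int_r^\vr(\vr-z)\frac{\partial_\vr p(z,\Theta)}z\,{\rm d}z+\int_\Theta^\vt(z-\Theta)\frac{\vr\,\partial_\vt e(\vr,z)}z\,{\rm d}z .
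\]
In view of \eqref{c1}, $H$ is nonnegative and has a positive lower bound on each set $\{|\vr-r|+|\vt-\Theta|\ge\eta\}$, $\eta>0$. By continuity, $\{F>\delta\}$ lies in such a set. Finally, \eqref{c2} gives $F\lesssim1+\vr^{5/3}+\vt^4\lesssim1+H$. Thus $F\le C_\delta H$ wherever $F>\delta$.
\end{proof}

\subsection{Energy estimates}

By \eqref{M1} and Lemma \ref{L1}, $\intO{\vr_0}\lesssim1$. Since $|\vu_0|^2\le2|\vu_0-[\vU_{0,h},0]|^2+2|\vU_{0,h}|^2$, the contribution of $t=0$ to \eqref{en} is $O(\ep^2)$. The choice $\varphi=0$ therefore yields
\begin{equation}\label{b1}
\esssup_{t\in(0,T)}\intO{\big(\ep^2\vr|\vu|^2+H\big)}+\intQ{\sigma}\lesssim\ep^2 .
\end{equation}
We draw three conclusions. First, by Lemma \ref{L1},
\begin{equation}\label{b2}
\esssup_{t\in(0,T)}\Big(\|\vr-r\|_{L^{5/3}(\Omega)}+\|\vr s-r\Ov s\|_{L^{4/3}(\Omega)}+\|\vt-\Theta\|_{L^4(\Omega)}\Big)\to0 .
\end{equation}
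Second, $\sigma\ge2\ep^2\underline\mu|\mathbb{A}|^2$, and integration by parts gives $2\|\mathbb{A}\|_{L^2}^2=\|\Grad\vu\|_{L^2}^2+\frac13\|\Div\vu\|_{L^2}^2$. Hence
\begin{equation}\label{b3}
\|\vu\|_{L^2(0,T;L^6(\Omega))}\lesssim\|\vu\|_{L^2(0,T;W^{1,2}(\Omega))}\lesssim1 .
\end{equation}
Third, $|\Grad\vt^{\beta/2}|^2\lesssim\sigma$. Poincar\'e's inequality, applied to $\min\{\vt,k\}^{\beta/2}-\Theta^{\beta/2}$ with $k\to\infty$, bounds $\vt^\beta$, and so $\kappa(\vt)$, in $L^1(Q)$. As $|\vc q/\vt|\le\sqrt{\kappa(\vt)\sigma}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{b4}
\|\vc q/\vt\|_{L^1(Q)}\lesssim\ep .
\end{equation}

\section{Convergence to the target system}\label{C}

\subsection{The horizontal divergence}

Fix $\varphi\in C^1_c(Q)$ with $|\varphi|<\Theta$, and choose $\tau$ in \eqref{en} beyond the support of $\varphi$. The term at $t=\tau$ and the integral of $(\Theta+\varphi)\sigma$ are nonnegative, and the term at $t=0$ is $O(\ep^2)$. The same is true for $-\varphi$. Consequently,
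\[
\left|\intQ{\Big[\vr s\,(\partial_t\varphi+\vu\cdot\Grad\varphi)+\frac{\vc q}\vt\cdot\Grad\varphi\Big]}\right|\lesssim\ep^2 .
\]
By \eqref{b2}--\eqref{b4}, we may discard $\vc q/\vt$ and replace $\vr s$ by the time independent function $r\Ov s$, with an error that tends to zero. Replacing $\vr$ by $r$ in \eqref{w1} in the same way, we see that
\[
\Div(r\vu)\qquad\mbox{and}\qquad\Div(r\Ov s\vu)=\Ov s\,\Div(r\vu)+r\,\Ov s'u_3
\]
tend to zero in $\mathcal D'(Q)$. Both are bounded in $L^2(Q)$ by \eqref{b3}, so they tend to zero weakly in $L^2(Q)$.

The function $\Ov s'=\partial_\vr s(r,\Theta)\,r'$ is continuous and positive on $[0,1]$, by \eqref{i5} and \eqref{c1}. Thus $u_3\rightharpoonup0$ in $L^2(Q)$. Since $r\,\Divh\vu=\Div(r\vu)-\partial_{x_3}(ru_3)$ is bounded in $L^2(Q)$, we conclude that
\begin{equation}\label{div}
\Divh\vu\rightharpoonup0\quad\mbox{weakly in }L^2(Q).
\end{equation}

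\subsection{Evolution of the relative energy}

Put
\[
\vU=[\vU_h,0],\quad \vw=\vu-\vU,\quad \vc f=\partial_t\vU+\vU\cdot\Grad\vU,\quad \mathbb{B}=\frac12\big(\Grad\vU+\Grad^t\vU\big),
\]
and let $\mathcal E=\intO{E_\ep(\vr,\vt,\vu\,|\,r,\Theta,\vU)}$. By \eqref{b1}, $\mathcal E\in L^\infty(0,T)$.

We test \eqref{w2} with $\vU$ and \eqref{w1} with $\frac12|\vU|^2$. To justify this, cut $\vU$ off in $x_3$ near the plates and mollify. The approximations stay horizontal and solenoidal, so the $\ep^{-2}$ terms in \eqref{w2} vanish. They converge uniformly, their gradients converge boundedly a.e., and their time derivatives converge in $L^5(Q)$. This suffices, since \eqref{b1}--\eqref{b3} give $\vr|\vu|^2,\mathbb{S}\in L^1(Q)$ and $\vr,\vr\vu\in L^{5/4}(Q)$.

Divide \eqref{en} with $\varphi=0$ by $\ep^2$, subtract the momentum identity and add the identity for $\frac12\vr|\vU|^2$. We have $\sigma\ge2\ep^2\mu(\vt)|\mathbb{A}|^2/\vt$ and, because $\Div\vU=0$, also $\mathbb{S}:\Grad\vU=2\mu(\vt)\mathbb{A}:\mathbb{B}$. The result is
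\begin{equation}\label{r1}
\mathcal E(\tau)-\mathcal E(0)\le\intt{\Big[2\mu(\vt)\Big(\mathbb{A}:\mathbb{B}-\frac\Theta\vt|\mathbb{A}|^2\Big)-\vr\vw\cdot\vc f-\vr\vw\cdot(\vw\cdot\Grad\vU)\Big]}.
\end{equation}
Next, multiply the second equation in \eqref{i6} by $\vw$ and integrate by parts. As $\Del\vU=2\Div\mathbb{B}$ and $\mathbb{B}$ is symmetric and traceless,
\begin{equation}\label{r2}
-\intO{r\vw\cdot\vc f}=\intO{\Big[2\mu(\Theta)\,\mathbb{B}:(\mathbb{A}-\mathbb{B})-\Pi\,\Divh\vu\Big]}.
\end{equation}
The viscous terms in \eqref{r1} and \eqref{r2} add up to twice the left--hand side of the pointwise Young inequality
\[
\big(\mu(\vt)+\mu(\Theta)\big)\mathbb{A}:\mathbb{B}-\frac{\Theta\mu(\vt)}\vt|\mathbb{A}|^2-\mu(\Theta)|\mathbb{B}|^2\le m(\vt)|\mathbb{B}|^2,
\]
where
\[
m(\vt)=\frac{\vt\big(\mu(\vt)+\mu(\Theta)\big)^2}{4\Theta\mu(\vt)}-\mu(\Theta).
\]
We arrive at
\begin{equation}\label{r3}
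\mathcal E(\tau)\le\mathcal E(0)+2\|\Grad\vU\|_{L^\infty(Q)}\int_0^\tau\mathcal E\dt+\mathcal R_\ep\quad\mbox{for a.a. }\tau\in(0,T),
\end{equation}
with
\[
\mathcal R_\ep=2\big\|m(\vt)|\mathbb{B}|^2\big\|_{L^1(Q)}+\big\|(\vr-r)\vw\cdot\vc f\big\|_{L^1(Q)}+\sup_{\tau\in[0,T]}\left|\intt{\Pi\,\Divh\vu}\right| .
\]

\subsection{Conclusion}

Each of the three terms in $\mathcal R_\ep$ tends to zero.
\begin{itemize}
\item The function $m$ is of class $C^1$, vanishes at $\Theta$, and satisfies $|m(\vt)|\lesssim1+\vt^2$. Hence $|m(\vt)|\lesssim|\vt-\Theta|+|\vt-\Theta|^2$. As $\mathbb{B}$ is bounded, the first term tends to zero by \eqref{b2}.

\item The second term is at most $\|\vr-r\|_{L^\infty(0,T;L^{5/3})}\|\vw\|_{L^2(0,T;L^5)}\|\vc f\|_{L^2(0,T;L^5)}$. This tends to zero by \eqref{b2}, \eqref{b3} and \eqref{H2}.

\item The map $\tau\mapsto1_{(0,\tau)}\Pi$ is continuous from $[0,T]$ to $L^2(Q)$, so its range is compact. Weak convergence is uniform on compact sets of test functions, so the third term tends to zero by \eqref{div}.
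\end{itemize}
Since $\mathcal E(0)\to0$ by \eqref{M1}, Gr\"onwall's lemma applied to \eqref{r3} gives \eqref{M2}. This completes the proof of Theorem \ref{MT}. \qed

\section{Global existence for Majda's system}\label{E}

It remains to prove Theorem \ref{TH}. In this section $\vU$ and $\vU_0$ stand for $\vU_h$ and $\vU_{0,h}$, $\langle\cdot\rangle$ is the mean over $\mathbb{T}^2$, and $\Curl\vc v=\partial_{x_1}v_2-\partial_{x_2}v_1$.

\subsection{Linear tools}

For a drift $\vb\in C(\Ov Q;R^2)$, let
\[
L_{\vb}=\partial_t+\vb\cdot\nabla_h-\frac{\mu(\Theta)}r\Del,\qquad W_q=W^{1,q}(0,T;L^q(\Omega))\cap L^q(0,T;W^{2,q}(\Omega)).
\]
We use the following classical facts for $5<q<\infty$, see \cite[Chapter IV, Theorem 9.1, and Chapter II, Lemma 3.3]{LSU}. Their proofs are by localization and apply equally to the periodic slab. For $z_0\in W^{2,q}\cap W^{1,q}_0(\Omega)$, the problem
\begin{equation}\label{e1}
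L_{\vb}z=0,\qquad z|_{\partial\Omega}=0,\qquad z(0,\cdot)=z_0
\end{equation}
has a unique solution in $W_q$. Its norm is at most $C\|z_0\|_{W^{2,q}}$, where $C$ depends on $\vb$ only through an upper bound for $\|\vb\|_{L^\infty}$. The maps $z\mapsto z$ and $z\mapsto\Grad z$ are bounded from $W_q$ to $C(\Ov Q)$.

Any $z\in W_q$ vanishing on $\partial\Omega$ obeys the maximum principle
\begin{equation}\label{e2}
\|z(\tau)\|_{L^\infty}\le k(\tau):=\|z(0)\|_{L^\infty}+\int_0^\tau\|L_{\vb}z\|_{L^\infty}\dt .
\end{equation}
Indeed, if $k$ is finite, multiply $L_{\vb}(\pm z-k)\le0$ by $ry$, where $y=[\pm z-k]^+$. Young's inequality gives $\frac{{\rm d}}{{\rm d}t}\intO{ry^2}\lesssim\intO{ry^2}$, whence $y=0$.

Finally, let $Kz=[-\partial_{x_2},\partial_{x_1}]\Delta_h^{-1}(z-\langle z\rangle)$ be the Biot--Savart operator. It is a convolution in $x_h$ with an integrable kernel, so it preserves continuity and $\|Kz\|_{L^\infty(\Omega)}\lesssim\|z\|_{L^\infty(\Omega)}$. Both $K$ and $\nabla_hK$ are bounded on $W_q$, the latter by the Calder\'on--Zygmund inequality on $\mathbb{T}^2$. The field $Kz$ has zero divergence, zero mean and curl $z-\langle z\rangle$, and $\vc v=\langle\vc v\rangle+K\Curl\vc v$ whenever $\Divh\vc v=0$.

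\subsection{Fixed point}

By \eqref{H1}, both $\Curl\vU_0$ and $\langle\vU_0\rangle$ are admissible data in \eqref{e1} for every $q$. Let $\omega_{\vb}$ be the solution with drift $\vb$ and datum $\Curl\vU_0$. Let $\vc V$ be the solution with zero drift and datum $\langle\vU_0\rangle$. By uniqueness, $\vc V$ does not depend on $x_h$. Define
\[
\mathcal T\vb=\vc V+K\omega_{\vb} .
\]
By \eqref{e2}, $\mathcal T$ maps all of $C(\Ov Q;R^2)$ into a closed ball $X$ whose radius is determined by $\vU_0$. The $W_q$ estimate then bounds $\|\Grad\omega_{\vb}\|_{L^\infty(Q)}$ uniformly for $\vb\in X$. For $\vb,\vc c\in X$ we have $L_{\vb}(\omega_{\vb}-\omega_{\vc c})=(\vc c-\vb)\cdot\nabla_h\omega_{\vc c}$. Hence \eqref{e2} provides a constant $N>0$ such that
\[
\|(\mathcal T\vb-\mathcal T\vc c)(\tau)\|_{L^\infty}\le N\int_0^\tau\|\vb-\vc c\|_{L^\infty}\dt .
\]
Thus $\mathcal T$ is a contraction of $X$ in the norm $\sup_t\exp(-2Nt)\|\vb(t)\|_{L^\infty}$. It therefore has exactly one fixed point in $C(\Ov Q;R^2)$.

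We check that the fixed points are precisely the solutions in the class \eqref{H2}. Let $\vU$ be in this class, with $\Divh\vU=0$ and the prescribed initial and boundary values. Then $\vU\in W_q$, so $\vU$ and $\Grad\vU$ are continuous. The momentum equation in \eqref{i6} says that $L_{\vU}\vU=-\nabla_h(\Pi/r)$. A periodic field is a horizontal gradient exactly when its curl and its mean vanish. Since $\Divh\vU=0$, the equation is therefore equivalent to
\begin{equation}\label{e3}
L_{\vU}\Curl\vU=0,\qquad L_0\langle\vU\rangle=0 .
\end{equation}
Normalizing $\langle\Pi\rangle=0$ gives $\Pi,\nabla_h\Pi\in L^2(Q)$.

If \eqref{e3} holds, then $\Curl\vU\in W_q$ by \eqref{H2} and the equation itself. Uniqueness for \eqref{e1} gives $\Curl\vU=\omega_{\vU}$ and $\langle\vU\rangle=\vc V$, so $\vU=\mathcal T\vU$.

Conversely, let $\vU=\mathcal T\vU$. By the properties of $K$, the field $\vU$ belongs to the class \eqref{H2}, is solenoidal, takes the prescribed initial and boundary values, and has mean $\vc V$. Averaging $L_{\vU}\omega_{\vU}=0$ over $\mathbb{T}^2$ gives $L_0\langle\omega_{\vU}\rangle=0$ with zero data. Hence $\langle\omega_{\vU}\rangle=0$ and $\Curl\vU=\omega_{\vU}$, so \eqref{e3} holds. This completes the proof of Theorem \ref{TH}. \qed

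\end{document}
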